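# The sharp logarithmic Sobolev constant on minimal submanifolds of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham proved a logarithmic Sobolev inequality with constant $\frac{n+1}{2n^2}$ for closed minimal submanifolds $\Sigma^n\subset\mathbb S^{n+m}$, with the optimal volume term when $m\le2$. We prove the inequality with the optimal constant $\frac1{2n}$ and the optimal volume term in two ranges: every dimension when $m\le 8$, and every codimension when $n\ge10$. For $n\ge10$ we also treat non-minimal submanifolds, with a sharp mean curvature term. In the remaining cases we obtain the constant $\frac1{2n-1}$ with the optimal volume term.

## 1. Introduction

Let $x:\Sigma^n\to\mathbb S^{n+m}\subset\mathbb R^{n+m+1}$ be an immersion of a closed manifold. Write $\mathrm{II}$ for its second fundamental form in the sphere and $H=\operatorname{tr}\mathrm{II}$ for its unnormalized mean curvature vector. For a smooth $f>0$ with $\int_\Sigma f=1$, put
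$$
\mathcal E=\int_\Sigma f\log\big(|\mathbb S^n|f\big),\qquad I=\int_\Sigma\Big(\frac{|\nabla f|^2}{f}+|H|^2f\Big).
$$
On the round sphere $\mathcal E\le \frac1{2n}I$ (Mueller–Weissler [MW]). Densities proportional to $1+\varepsilon x_1$ show that this constant is optimal.

### Previous results

For minimal $\Sigma$, the following is known.

- Pham [P1] proved $\mathcal E\le\frac{n+1}{2n^2}I$ for $m\le2$. For $m\ge3$ his inequality has $|\mathbb S^n|$ replaced by $(n+1)|\mathbb S^{n+m}|/|\mathbb S^{m-1}|$, which tends to $0$ as $m\to\infty$. His later generalization [P2] has the same constants.
- Brendle [Br1] proved the sharp Euclidean isoperimetric inequality for minimal submanifolds of codimension at most $2$. Han and Xu [HX] extended it to codimension at most $4$; see the accounts in [CM, XZ]. Applied to the cone over $\Sigma$, it gives (1.1) below with $q=2+\frac2n$. By Jensen's inequality, this yields Pham's constant for $m\le4$.
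- In every codimension, Case and Mengesha [CM] proved the sharp conformal Sobolev inequality for $n\ge3$; see also Xu and Zhu [XZ]. It implies $\mathcal E\le\frac1{2(n-2)}I$. Brendle's Euclidean logarithmic Sobolev inequality [Br2], applied to the cone, gives $\mathcal E\le\frac1{2(n-1)}I$.

### New results

**Theorem A.** *Let $\Sigma^n\to\mathbb S^{n+m}$ be closed and minimal. If $m\le8$ or $n\ge10$, then every smooth $f>0$ satisfies*
$$
\int_\Sigma f\big(\log f+\log|\mathbb S^n|\big)-\Big(\int_\Sigma f\Big)\log\Big(\int_\Sigma f\Big)\le\frac1{2n}\int_\Sigma\frac{|\nabla f|^2}{f}.
$$
*Equality holds if and only if $\Sigma$ is a great $n$-sphere and $f$ is constant.*

For $n\ge10$, minimality is not needed.

**Theorem B.** *If $n\ge10$, then $\mathcal E\le\frac1{2n}I$ for every closed immersed $\Sigma^n\to\mathbb S^{n+m}$ and every $m$. Equality holds only for a great $n$-sphere with constant $f$.*

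The coefficient of $|H|^2$ is also optimal. Indeed, the uniform density on a small sphere of radius $r$ has $\mathcal E=\frac n2\log r^{-2}$ and $I=n^2(r^{-2}-1)$, and we can let $r\to1$.

**Theorem C.** *For all $n$ and $m$, every closed immersed $\Sigma^n\to\mathbb S^{n+m}$ satisfies $\mathcal E\le\frac1{2n-1}I$.*

For $n\ge2$ we have $\frac1{2n-1}<\frac{n+1}{2n^2}<\frac1{2(n-1)}$. Thus the earlier constants are improved in every dimension $n\ge2$ and every codimension. **We do not obtain the optimal constant when both $2\le n\le9$ and $m\ge9$.** Closed minimal curves cover great circles, so Theorem A settles $n=1$.

Our method also gives sharp interpolation inequalities. On the round sphere these are classical; see [Be, BV].

**Theorem D.** *Let $\Sigma^n\to\mathbb S^{n+m}$ be closed and minimal with $m\le4$, and let $1\le q<2+\frac2n$, $q\neq2$. With norms taken for $dV/|\mathbb S^n|$, every smooth $v>0$ satisfies*
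$$
\frac{\|v\|_q^2-\|v\|_2^2}{q-2}\le\frac1n\|\nabla v\|_2^2. \tag{1.1}
$$

### Methods

Section 2 uses the Alexandrov–Bakelman–Pucci (ABP) method in Brendle's form [Br1]. We replace the linear test functions by $\log(1-\xi\cdot x)$, a variant of the reflector antenna cost [W]. For these test functions there is an explicit radial weight that gives the sharp constant. We pass beyond codimension two by an estimate on the normal fibres of the contact set. Normal-fibre estimates are used in [HX, XZ], and we claim no novelty for the case $m=4$ of Lemma 2.1.

Sections 4 and 5 prove Theorem B by a different argument. We extend the stability estimate of Fathi, Indrei and Ledoux [FIL] to cones of any codimension. The way the Poincaré inequality enters was suggested by Klartag and Ordentlich [KO]. We then combine this estimate with second variation and conformal balancing, in the spirit of [FL, CM].

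**Reduction to connected $\Sigma$.** If the components have masses $p_i$, then $I=\sum p_iI_i$ and $\mathcal E=\sum p_i\mathcal E_i+\sum p_i\log p_i$. So the logarithmic inequalities for the components imply those for $\Sigma$, strictly if there are several components. For (1.1), use that $a\mapsto a^{2/q}$ is subadditive for $q>2$ and superadditive for $q<2$. From now on $\Sigma$ is connected.

## 2. The ABP method with logarithmic test functions

In this section $\Sigma$ is minimal. By enlarging the ambient sphere we may take $m=2j\in\{4,8\}$.

### 2.1. A signed kernel and convex sets

Call $\rho:[0,\infty)\to[0,\infty)$ *$m$-admissible* if it vanishes on $[1,\infty)$, the function $r\mapsto\rho(r^2)$ is smooth on $[0,\infty)$, and $g=-\rho'$ satisfies
$$
P_a(s):=\sum_{i=0}^{j-2}\frac{(-s)^i}{i!}\,g^{(i)}(a+s)\ge0\qquad\text{for all }a,s>0. \tag{2.1}
$$
For $m=4$, condition (2.1) says that $\rho$ is nonincreasing. Put $K=(-1/\pi)^j\rho^{(j)}$. This kernel may change sign, and $K(r^2)=O(r^{1-m})$ as $r\to0$.

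**Lemma 2.1.** *Let $\rho$ be $m$-admissible, $a>0$, and $A\subset\mathbb R^m$ closed and convex. Then*
$$
\int_AK(a+|y|^2)\,dy\le\int_{\mathbb R^m}K(a+|y|^2)\,dy=\rho(a).
$$

*Proof.* Let $c(r)$ be the normalized measure of $\{\theta\in\mathbb S^{m-1}:r\theta\notin A\}$. We claim that $r^2c(r)$ is nondecreasing.

This is clear if $A$ is empty or contains $0$. Otherwise let $y_0=|y_0|e$ be the point of $A$ nearest to $0$. Then $A\subset\{y\cdot e\ge|y_0|\}$, so $c\ge\frac12$. Fix $r<r'$ and let
$$D=\{\theta:\ r'\theta\in A,\ r\theta\notin A\}.$$

Suppose $\theta_1,\theta_2\in D$ lie on one meridian issuing from $e$, at angles $\vartheta_1<\vartheta_2<\pi/2$ from $e$. The ray through $\theta_1$ meets the segment $[y_0,r'\theta_2]$ at a point $r_1\theta_1\in A$ with $r_1\cos\vartheta_1\le r'\cos\vartheta_2$. Since $\theta_1\in D$, convexity forces $r_1>r$. Hence
$$\int_{\vartheta_1}^{\vartheta_2}\tan\vartheta\,d\vartheta\le\log(r'/r).$$

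The polar angle has density $\sin^{m-2}\vartheta\big/\int_0^\pi\sin^{m-2}$. On $[0,\pi/2)$ this is at most $\tan\vartheta$, because $\sin\vartheta\cos\vartheta\le\frac12\le\int_0^\pi\sin^{m-2}$. So $D$ has measure at most $\log(r'/r)$, and
$$
c(r)\le c(r')+\log\frac{r'}r\le c(r')\Big(1+2\log\frac{r'}r\Big)\le c(r')\Big(\frac{r'}r\Big)^2 .
$$
This proves the claim.

Thus $\psi(s)=s\,c(\sqrt s)$ is nondecreasing, and $\psi(0+)=0$. We have $P_a'(s)=(-s)^{j-2}g^{(j-1)}(a+s)/(j-2)!$. Polar coordinates and integration by parts therefore give
$$
\int_{\mathbb R^m\setminus A}K(a+|y|^2)\,dy=\frac{(-1)^j}{(j-1)!}\int_0^\infty\psi(s)s^{j-2}\rho^{(j)}(a+s)\,ds=\frac1{j-1}\int_0^\infty P_a\,d\psi\ \ge0 .
$$
For $A=\emptyset$ we have $\psi(s)=s$, and the middle expression equals $\rho(a)$ by Taylor's formula. ∎

### 2.2. The covering inequality

For $t\in(-1,1)$ write $\tau=t/(1-t)\in(-\frac12,\infty)$.

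**Proposition 2.2.** *Let $\rho$ be $m$-admissible and $u\in C^\infty(\Sigma)$. Put $p=|\nabla u|^2$ and $B=(\Delta u-p)/n$. Then*
$$
|\mathbb S^n|\int_0^1\rho(t^2)t^n\,dt\le\int_\Sigma\int_{-1}^1\rho\big(t^2+(1-t)^2p\big)(1-t)^n(\tau+B)_+^n\,dt\,dV. \tag{2.2}
$$
*If $m=4$, this holds for every nonincreasing $\rho\ge0$ that is continuous on $[0,1)$ and vanishes on $[1,\infty)$.*

*Proof.* For $x\in\Sigma$, $|t|<1$, and $y$ in the normal space of $\Sigma$ in the sphere, put
$$
\xi=\Phi(x,t,y)=(1-t)\nabla u+tx+y .
$$
Let $A_{x,t}$ be the set of $y$ such that
$$
e^{u(x')}(1-\xi\cdot x')\ge e^{u(x)}(1-t)\qquad\text{for all }x'\in\Sigma .
$$
This set is closed and convex. The condition says that $x$ is a global minimum point of $x'\mapsto u(x')+\log(1-\xi\cdot x')$. The Hessian of this function at $x$ is
$$
M=D^2u-du\otimes du+\tau\,\mathrm{Id}-\frac{\langle\mathrm{II},y\rangle}{1-t}.
$$
So $M\ge0$ on $A_{x,t}$. By minimality $\operatorname{tr}M=n(\tau+B)$, and hence $0\le\det M\le(\tau+B)_+^n$ there.

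The $y$-derivative of $\Phi$ is the identity on the normal space. So the Jacobian determinant of $\Phi$ is
$$
\det\begin{pmatrix}(1-t)D^2u+t\,\mathrm{Id}-\langle\mathrm{II},y\rangle&-\nabla u\\-(1-t)\,du&1\end{pmatrix}=(1-t)^n\det M .
$$

Now let $|\xi|<1$. The function $u+\log(1-\xi\cdot x)$ attains its minimum. At a minimum point the first-order condition gives $\xi=\Phi(x,t,y)$, with $t=\xi\cdot x$ and $y\in A_{x,t}$.

The minimum value is concave in $\xi$, hence differentiable almost everywhere. Where it is differentiable, its gradient is $-x/(1-\xi\cdot x)$, and this determines the unit vector $x$.

Choose a Borel set $\Sigma_0\subset\Sigma$ containing exactly one point of each fibre of the immersion, at which $u$ is smallest on that fibre. Ties can be broken using a finite ordered cover by sets on which the immersion is injective. Then $\Phi$, restricted to $\{x\in\Sigma_0,\ y\in A_{x,t}\}$, covers almost every point of the unit ball exactly once.

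Since $K(|\xi|^2)$ is integrable, the area formula gives
$$
\int_{\mathbb R^{n+m+1}}K(|\xi|^2)\,d\xi=\int_{\Sigma_0}\int_{-1}^1(1-t)^n\int_{A_{x,t}}K(a+|y|^2)\det M\,dy\,dt\,dV,
$$
where $a=t^2+(1-t)^2p$. By the equality in Lemma 2.1, the left side here equals the left side of (2.2).

The function $(\det M)^{1/n}$ is concave in $y$ on $A_{x,t}$, so its superlevel sets are closed and convex. For $t\ne0$, the layer-cake formula and Lemma 2.1 bound the inner integral by $(\tau+B)_+^n\rho(a)$. This proves (2.2).

For the last assertion, approximate $\rho$ from below by smooth nonincreasing functions. ∎

### 2.3. The weight

Fix $1\le q<2+\frac2n$ and put
$$
\lambda=\frac{n+2}{2-n(q-2)},\qquad \epsilon=(q-2)\lambda .
$$
Then $\epsilon\ge-1$ and $2\lambda=n+2+n\epsilon$. Define
$$
\Theta(s)=(1-\epsilon s)_+^{(n+2)/\epsilon},\qquad \omega(t)=(1+\epsilon)\int_0^t\frac{s\,ds}{(1-s)^{2+\epsilon}} ,
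$$
with $\Theta(s)=e^{-(n+2)s}$ if $\epsilon=0$. If $\epsilon<0$, we evaluate $\Theta$ only where $1-\epsilon s>0$. In all cases $\Theta$ is nonincreasing.

Differentiation shows that $1-\epsilon\omega(t)=(1-t)^{-\epsilon}(1-\epsilon\tau)$, and that $\omega(t)=\tau+\log(1-t)$ if $\epsilon=0$. Therefore
$$
\Theta\big(\omega(t)+c(1-t)^{-\epsilon}\big)=(1-t)^{-n-2}\,\Theta(\tau+c)\qquad(|t|<1,\ c\ge0). \tag{2.3}
$$

Our weight is
$$
\rho(r^2)=\Theta(\omega(r))\quad(0\le r<1),\qquad \rho=0\ \text{ on }[1,\infty).
$$
It is nonincreasing, so (2.2) holds for it when $m=4$.

**Lemma 2.3.** *If $q=2$, then $\rho$ is $8$-admissible.*

*Proof.* Write $\Lambda=n+2\ge3$, $w=t^2\in(0,1)$ and $\tau=t/(1-t)$. Then
$$
\rho(w)=(1+\tau)^{\Lambda}e^{-\Lambda\tau},\qquad g(w)=\tfrac\Lambda2(1+\tau)^{\Lambda+2}e^{-\Lambda\tau},
$$
so the smoothness condition holds.

Let $L=\log g$. Using $w\,\partial_w=\frac12\tau(1+\tau)\partial_\tau$, we find
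$$
Y:=1-wL'=1-\tau+\tfrac\Lambda2\tau^2,\qquad w^2L''=-\tau\Big(Y+\frac{\tau-1}2\Big).
$$
We have $Y-\tau\ge1-2\tau+\frac32\tau^2\ge\max\{0,\frac{\tau-1}2\}$. Hence
$$Y^2+w^2L''=Y(Y-\tau)-\tau\,\frac{\tau-1}2\ge0.$$

For $w=a+s<1$ and $\theta=s/w\in(0,1)$, it follows that
$$
\frac{2P_a(s)}{g(w)}=1+(1-sL')^2+s^2L''=1+(1-\theta+\theta Y)^2+\theta^2w^2L''\ge1 .
$$
For $a+s\ge1$ we have $P_a(s)=0$. ∎

**Lemma 2.4.** *For $|t|<1$ and $p\ge0$,*
$$
\rho\big(t^2+(1-t)^2p\big)\le(1-t)^{-n-2}\,\Theta\Big(\tau+\frac{1+\epsilon}2p\Big).
$$
*If $q=2$, $t>0$ and $p>0$, the inequality is strict.*

*Proof.* Let $r=(t^2+(1-t)^2p)^{1/2}$. We may assume $r<1$. Since $\omega(|t|)\ge\omega(t)$,
$$
\omega(r)-\omega(t)\ge(1+\epsilon)\int_{|t|}^r\frac{s\,ds}{(1-s)^{2+\epsilon}}\ge\frac{(1+\epsilon)(r^2-t^2)}{2(1-t)^{2+\epsilon}}=\frac{1+\epsilon}2\,p\,(1-t)^{-\epsilon}.
$$
The second inequality is strict when $\epsilon=0$ and $p>0$. Now apply (2.3). ∎

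Given $U\in C^\infty(\Sigma)$, put
$$u=U/\lambda,\qquad W=\tfrac1n\big(\Delta U-|\nabla U|^2\big).$$
Then $B-\frac{1+\epsilon}2p=W/\lambda$. If $q<2$, assume that $1+(q-2)W>0$.

Use (2.3) on the left of (2.2) and Lemma 2.4 on the right. Since $dt=(1-t)^2d\tau$, all powers of $1-t$ cancel. Substituting $s=\tau+B$ gives
$$
|\mathbb S^n|\int_0^\infty\Theta(s)s^n\,ds\le\int_\Sigma\int_0^\infty\Theta(s-W/\lambda)\,s^n\,ds\,dV .
$$
The integral on the left is finite because $\epsilon\ge-1$. For $q\ne2$, the inner integral on the right is computed by scaling, using $n+1+\frac{n+2}\epsilon=\frac q{q-2}$. For $q=2$ the exponential factors out. We obtain
$$
|\mathbb S^n|\le\int_\Sigma\big(1+(q-2)W\big)_+^{q/(q-2)}\qquad(q\ne2,\ m\le4), \tag{2.4}
$$
$$
|\mathbb S^n|\le\int_\Sigma e^{2W}\qquad(m\le8). \tag{2.5}
$$
By Lemma 2.4, inequality (2.5) is strict unless $U$ is constant.

### 2.4. Proof of Theorem A for $m\le8$

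Write $f=v^2$, and scale $v$ so that $\int(nv^2\log v-|\nabla v|^2)=0$. We must show that $\int v^2\ge|\mathbb S^n|$.

By the normalization we can solve
$$\operatorname{div}(v^2\nabla U)=nv^2\log v-|\nabla v|^2.$$
Then
$$
W=\log v-\tfrac1n|\nabla U+\nabla\log v|^2 ,
$$
and (2.5) gives $|\mathbb S^n|\le\int v^2$.

In the case of equality, $U$ is constant and $\nabla U+\nabla\log v=0$. So $f$ is constant and $|\Sigma|=|\mathbb S^n|$. A closed minimal submanifold of this volume is a great sphere; see [CLY]. The converse is immediate. ∎

### 2.5. Proof of Theorem D

If $\int(v^2+\frac{q-2}n|\nabla v|^2)\le0$, then $q<2$ and (1.1) is trivial. Otherwise scale $v$ so that
$$\|v\|_q^q=\|v\|_2^2+\tfrac{q-2}n\|\nabla v\|_2^2.$$
Solve $\operatorname{div}(v^2\nabla U)=\frac n{q-2}(v^q-v^2)-|\nabla v|^2$. As above, $W\le\frac{v^{q-2}-1}{q-2}$.

If $q<2$, this gives $1+(q-2)W\ge v^{q-2}>0$. For either sign of $q-2$, the integrand in (2.4) is at most $v^q$. Hence $\|v\|_q\ge1$, and so $(\|v\|_q^2-\|v\|_q^q)/(q-2)\le0$. This is (1.1). ∎

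## 3. Proof of Theorem C

From now on $\Sigma$ need not be minimal, and $m$ is arbitrary. Write $\mathbb E$ for expectation under $\mu=f\,dV$, and put
$$h=\nabla\log f+H,\qquad\text{so that}\qquad I=\mathbb E|h|^2 .$$

Let $r$ be the length of a standard Gaussian vector in $\mathbb R^{n+1}$, and put
$$
\beta_n=\mathbb E\,r^{-1}=\frac{\Gamma(n/2)}{\sqrt2\,\Gamma((n+1)/2)}=\frac{\mathbb E\,r}n .
$$
The numbers $a_n=(n-\frac12)\beta_n^2$ tend to $1$ and satisfy $\frac{a_{n+2}}{a_n}=\frac{2n^3+3n^2}{2n^3+3n^2-1}>1$. Hence $a_n<1$, that is,
$$
\beta_n^2<\frac2{2n-1}. \tag{3.1}
$$

Define
$$\Psi(a)=|\mathbb S^n|(2\pi)^{-(n+1)/2}\int_{\mathbb R}(t+a)_+^ne^{-t^2/2}\,dt,\qquad C_\delta=\sup_a\Psi(a)e^{-n\delta a}.$$
The constant $C_\delta$ is finite for every $\delta>0$. By Prékopa's theorem $\Psi$ is log-concave. Since $\Psi(0)=1$ and $\Psi'(0)=n\beta_n$, we have $C_{\beta_n}=1$.

**Lemma 3.1.** *For every $\delta>0$, $\ \mathcal E\le\frac{\delta^2}2I+\log C_\delta$.*

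*Proof.* We follow the Gaussian ABP argument of [Br2]. Let $u$ be smooth. Minimizing $u-\xi\cdot x$ shows that every $\xi\in\mathbb R^{n+m+1}$ has the form $\nabla u+tx+y$ with
$$D^2u+t\,\mathrm{Id}-\langle\mathrm{II},y\rangle\ge0.$$
The determinant of this matrix is the Jacobian of $(x,t,y)\mapsto\xi$, and it is at most $\big(t+\frac{\Delta u-H\cdot y}n\big)_+^n$. Integrating the standard Gaussian density gives
$$
|\mathbb S^n|\le\int_\Sigma e^{-|\nabla u|^2/2}\int_{\mathbb R^m}\Psi\Big(\frac{\Delta u-H\cdot y}n\Big)\frac{e^{-|y|^2/2}}{(2\pi)^{m/2}}\,dy\,dV\le C_\delta\int_\Sigma e^{\delta\Delta u-\frac12|\nabla u|^2+\frac{\delta^2}2|H|^2}.
$$

Put $c=\frac{\delta^2}2I-\int f\log f$, and solve
$$\delta\operatorname{div}(f\nabla u)=f\big(\log f+c-\tfrac{\delta^2}2|h|^2\big).$$
The last exponent then equals $\log f+c-\frac12|\nabla u+\delta\nabla\log f|^2$. Hence $|\mathbb S^n|\le C_\delta e^c$, which is the assertion. ∎

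Taking $\delta=\beta_n$ and using (3.1) proves Theorem C.

Taking $\delta^2=\frac1{2n}$ shows that the deficit is coercive, with a constant $C(n)$ depending only on $n$:
$$
\mathcal F(x,\mu):=\frac In-2\mathcal E\ \ge\ \frac I{2n}-C(n). \tag{3.2}
$$

## 4. An improved inequality under a spectral gap

Let $n\ge2$. For a smooth map $Z:\Sigma\to\mathbb R^{n+m+1}$, the divergence theorem gives
$$
\mathbb E[\operatorname{div}_\Sigma Z]=\mathbb E[(nx-h)\cdot Z]. \tag{4.1}
$$
In particular $\mathbb Eh=n\bar x$, where $\bar x=\mathbb Ex$.

Let $\Pi$ be the orthogonal projection onto $T_x\Sigma\oplus\mathbb Rx$. For vector-valued or matrix-valued maps, $\operatorname{Var}$ denotes the sum of the variances of the entries. We say that $\mu$ has *gap at least $\Lambda$* if $\mathbb E|\nabla\varphi|^2\ge\Lambda\operatorname{Var}\varphi$ for all smooth $\varphi$. Put
$$
\kappa(a)=\int_0^\infty\frac{s\,ds}{(1+s)^2(s+a)}=\frac{1-a+a\log a}{(1-a)^2},\qquad\kappa(1)=\frac12 .
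$$

**Proposition 4.1.** *Suppose $\mu$ has gap at least $n\alpha$, where $0<\alpha\le1$. Let $0<\eta<1$ and $\kappa_1=\kappa((1-\eta)\alpha)$. Then*
$$
2\mathcal E\le\frac{\kappa_1}{n-1}I+(1-\kappa_1)\beta_n^2n^2|\bar x|^2-\frac\alpha2\,\kappa\Big(\frac\alpha{2\eta}\Big)\operatorname{Var}\Pi .
$$

*Proof.* Let $d=n+1$. Take independent variables $x\sim\mu$, $r$ as in Section 3, and a standard Gaussian vector $G\in\mathbb R^{n+m+1}$. Put $X=rx$ and $V=h/r$. Then $X$ lies on the cone over $\Sigma$, and $\Pi$ projects onto the tangent space of this cone. Also
$$
\mathbb E|X|^2=d,\qquad V\cdot X=0,\qquad\mathbb EV=\beta_nn\bar x,\qquad\mathbb E|V|^2=\frac I{n-1}. \tag{4.2}
$$

*Step 1: two facts about the cone.* Let $F$ be a smooth vector field on $\mathbb R^{n+m+1}$ with bounded derivative. Integration by parts in $r$, together with (4.1), gives
$$
\mathbb E\langle DF(X),\Pi\rangle=\mathbb E\Big[\Big(r-\frac nr\Big)x\cdot F+\frac{nx-h}r\cdot F\Big]=\mathbb E[(X-V)\cdot F(X)]. \tag{4.3}
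$$

Next, every smooth function $\varphi$ with bounded gradient satisfies
$$
\mathbb E|\Pi\,D\varphi(X)|^2\ge\alpha\operatorname{Var}\varphi(X). \tag{4.4}
$$
To see this, write $\varphi(rx)=\varphi_0(r)+\varphi_1(r,x)$ with $\mathbb E[\varphi_1\mid r]=0$. By the gap assumption, the left side of (4.4) is at least
$$\mathbb E(\varphi_0')^2+\alpha\,\mathbb E\big[(\partial_r\varphi_1)^2+n\varphi_1^2/r^2\big].$$
The Gaussian Poincaré inequality gives $\mathbb E(\varphi_0')^2\ge\operatorname{Var}\varphi_0$. Integration by parts gives
$$
\mathbb E\big[(\partial_r\varphi_1)^2+n\varphi_1^2/r^2-\varphi_1^2\big]=\mathbb E(\partial_r\varphi_1-\varphi_1/r)^2\ge0 .
$$
Together these prove (4.4).

*Step 2: entropy and estimation.* For $s>0$, let $\mathsf m(s)=\inf_\varphi\mathbb E|X-\varphi(\sqrt sX+G)|^2$. By density, the infimum may be taken over smooth compactly supported maps $\varphi$.

The theorem of Guo, Shamai and Verdú [GSV] states that, when $\mathbb E|X|^2<\infty$, the mutual information of $X$ and $\sqrt sX+G$ equals $\frac12\int_0^s\mathsf m$. By its definition, this mutual information is also $\frac d2\log s-\mathbb E\log Z_s$, where
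$$
Z_s=s^{d/2}\,\mathbb E'\exp\Big(\sqrt s\,G\cdot(X'-X)-\frac s2|X'-X|^2\Big)
$$
and $\mathbb E'$ integrates over an independent copy $X'=r'x'$.

The law of $(r,x)$ has density $|\mathbb S^n|f(x)(2\pi)^{-d/2}e^{-r^2/2}$ with respect to volume on the cone. Rescaling a chart about $(r,x)$ and applying Fatou's lemma gives
$$
\liminf_{s\to\infty}Z_s\ge|\mathbb S^n|f(x)\,e^{(|\Pi G|^2-r^2)/2}.
$$
The logarithm of the right side has expectation $\mathcal E$.

To pass to the limit under $\mathbb E$ we need an integrable lower bound. Let $\delta=s^{-1/2}\le1$. Restrict $\mathbb E'$ to
$$\tfrac\delta4\le r'-r\le\tfrac\delta2,\qquad \operatorname{dist}_\Sigma(x,x')\le\min\{1,\delta/(2r')\}.$$
On this set $|X'-X|\le\delta$, and the set has probability at least $c\,\delta^de^{-(r+1)^2/2}$, with $c>0$ depending only on $\Sigma$ and $f$. So $\log Z_s\ge\log c-\frac12-|G|-(r+1)^2/2$. A second application of Fatou's lemma yields
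$$
2\mathcal E\le\liminf_{s_1\to\infty}\int_0^{s_1}\Big(\frac d{1+s}-\mathsf m(s)\Big)ds. \tag{4.5}
$$

*Step 3: a lower bound for $\mathsf m$.* Fix $s$ and $\varphi$, and put $F(w)=\mathbb E\,\varphi(\sqrt sw+G)$. Conditionally on $X$, Bessel's inequality for the Hermite polynomials of degrees $0$, $1$ and $2$ gives
$$
\mathbb E|X-\varphi(\sqrt sX+G)|^2\ge\mathbb E|X-F(X)|^2+\frac1s\mathbb E|DF(X)|^2+\frac1{2s^2}\mathbb E|D^2F(X)|^2 .
$$

Set $b=\frac s{1+s}$, $k=F(X)-bX$ and $A=DF(X)$. Expanding and using (4.2) and (4.3), the first two terms on the right equal
$$
\frac d{1+s}-\frac{\mathbb E|V|^2}{(1+s)^2}+\mathbb E\Big|k-\frac V{1+s}\Big|^2+\frac1s\mathbb E|A-b\Pi|^2 .
$$
By (4.4),
$$\mathbb E|A-b\Pi|^2\ge\mathbb E|(A-b\,\mathrm{Id})\Pi|^2\ge\alpha\operatorname{Var}k,\qquad \mathbb E|D^2F(X)|^2\ge\alpha\operatorname{Var}A.$$

Use the first of these bounds on a fraction $1-\eta$ of the term $\frac1s\mathbb E|A-b\Pi|^2$. Then apply the elementary inequality
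$$a_1\mathbb E|Y-Y_0|^2+a_2\operatorname{Var}Y\ge\frac{a_1a_2}{a_1+a_2}\operatorname{Var}Y_0$$
to the pairs $(Y,Y_0)=(k,\frac V{1+s})$ and $(A,b\Pi)$. The result is
$$
\frac d{1+s}-\mathsf m(s)\le\frac1{(1+s)^2}\Big[|\mathbb EV|^2+\frac{s\operatorname{Var}V}{s+(1-\eta)\alpha}-\frac\alpha2\cdot\frac{s\operatorname{Var}\Pi}{s+\alpha/(2\eta)}\Big].
$$
Integrate in $s$ and use (4.5) and (4.2). ∎

We need two special cases.

If $\mu$ has gap at least $n$, let $\eta\to0$ and use (3.1) to get
$$
2\mathcal E\le\frac I{2(n-1)}+\frac{n^2|\bar x|^2}{2n-1}. \tag{4.6}
$$

If $n\ge10$, $\bar x=0$ and $\mu$ has gap at least $0.7n$, take $\eta=\frac1{70}$. Since $\kappa(0.69)=0.5615\ldots<\frac9{16}$ and $0.35\,\kappa(24.5)=0.0347\ldots>\frac1{30}$, we get
$$
2\mathcal E\le\frac5{8n}I-\frac1{30}\operatorname{Var}\Pi. \tag{4.7}
$$

## 5. Proof of Theorem B

Throughout this section $n\ge10$.

### 5.1. Conformal changes

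Fix a unit vector $e$ and $t\in\mathbb R$. Write
$$z=e\cdot x,\quad h_e=e\cdot h,\quad C=\cosh t,\quad S=\sinh t,\quad T=\tanh t,\quad \ell=C+Sz .$$
Since $h\perp x$, and by (4.1), every smooth function $\psi$ of one variable satisfies
$$
h_e^2\le(1-z^2)|h|^2,\qquad \mathbb E[\psi(z)h_e]=\mathbb E\big[nz\psi(z)-\psi'(z)|\nabla z|^2\big]. \tag{5.1}
$$

The Möbius map
$$\gamma_{t,e}(x)=\frac{x-ze+(S+Cz)e}{\ell}$$
has conformal factor $1/\ell$ and inverse $\gamma_{-t,e}$. Replace $x$ by $\gamma_{t,e}\circ x$, keeping the measure $\mu$ fixed. Then $f$ becomes $\ell^nf$. By the conformal transformation law for mean curvature, $|h|$ becomes $|\ell h+nS(e-zx)|$. Hence
$$
\mathcal F(\gamma_{t,e}\circ x,\mu)=\frac1n\mathbb E[\ell^2|h|^2]+2S\,\mathbb E[\ell h_e]+n\,\mathbb E\big[S^2(1-z^2)-2\log\ell\big]-2\mathcal E, \tag{5.2}
$$
where the right side is computed for $x$. Since $\mathbb Eh_e=n\,\mathbb Ez$,
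$$
\frac d{dt}\Big|_{t=0}\mathcal F(\gamma_{t,e}\circ x,\mu)=\frac2n\,\mathbb E[z|h|^2]. \tag{5.3}
$$

### 5.2. Nearly balanced measures

**Proposition 5.1.** *If $\mu$ has gap at least $n$ and $|\bar x|\le\frac7{45}$, then $\mathcal F(x,\mu)\ge0$. Equality holds only for a great sphere with constant $f$.*

*Proof.* Hersch's lemma [He, LY] states that a probability measure without atoms on a sphere can be given barycentre $0$ by one of the maps $\gamma_{t,e}$. So we can write $x=\gamma_{t,e}\circ\hat x$ with $\mathbb E\hat x=0$ and $t\ge0$.

*Step 1: the size of $t$.* The gap gives $n\operatorname{Var}z\le\mathbb E|\nabla z|^2\le1-\mathbb Ez^2$, so $\operatorname{Var}z\le\frac1{11}$.

The condition $\mathbb E[e\cdot\hat x]=0$ reads $\mathbb E\frac{z-T}{1-Tz}=0$, and the left side is nonincreasing in $T$. Let $T_0=\frac3{17}$ and $\delta=T_0-\mathbb Ez\in[\frac1{50},1]$. Then
$$
(1-T_0^2)\,\mathbb E\frac{z-T_0}{1-T_0z}=-\delta+T_0\,\mathbb E\frac{(z-T_0)^2}{1-T_0z}\le-\delta+\frac3{14}\Big(\frac1{11}+\delta^2\Big)<0 .
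$$
The last inequality holds at both endpoints of $[\frac1{50},1]$, hence on the whole interval by convexity. So $T<\frac3{17}$, and therefore
$$
e^{-2t}\ge0.7,\qquad S^2\le\tfrac9{280},\qquad S\le0.18 .
$$

The conformal factor of $\gamma_{t,e}$ is at least $e^{-t}$. Thus $\mu$ has gap at least $0.7n$ for the metric induced by $\hat x$, and (4.7) applies to $\hat x$.

In the rest of this proof, $z$, $h$, $\Pi$, $I$ and $\mathcal E$ refer to $\hat x$. In particular $\mathbb Ez=\mathbb Eh_e=0$. We estimate $\mathcal F(x,\mu)$ by applying (5.2) to $\hat x$. Put
$$
v=\mathbb Ez^2,\qquad a=(\mathbb Eh_e^2)^{1/2},\qquad\sigma=(\operatorname{Var}\Pi)^{1/2}.
$$

*Step 2: the first and last terms of (5.2).* For all real $z$,
$$\ell^2-\tfrac58\ge0.31(1-z^2).$$
Indeed, the discriminant condition for this quadratic inequality is $0.31(\frac38-0.31)\ge\frac58S^2$, and $0.02015>\frac58\cdot\frac9{280}$. By (4.7) and (5.1),
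$$
\frac1n\mathbb E[\ell^2|h|^2]-2\mathcal E\ge\frac{0.31}na^2+\frac{\sigma^2}{30}. \tag{5.4}
$$

*Step 3: the third term.* Differentiation in $t$ verifies the identity
$$
S^2(1-z^2)-2\log\ell+2tz=2z(1-z^2)\int_0^t\sinh^2s\,ds+2(1-z^2)^2\int_0^t\frac{\sinh^3s\,ds}{\cosh s+z\sinh s}.
$$
The first integral is at most $S^3/3$. The second is at least
$$\frac{S^4}{4Ce^t}=\frac{1-T}4S^4\ge\frac7{34}S^4.$$

Since $|\Pi e|^2=z^2+|\nabla z|^2$, formula (5.1) with $\psi=z^2$ gives
$$(n+2)\,\mathbb Ez^3=\mathbb E[z^2h_e]+2\,\mathbb E\big[z|\Pi e|^2\big].$$
We have $\mathbb Ez=0$ and $\operatorname{Var}|\Pi e|^2\le\sigma^2$, so $n|\mathbb Ez^3|\le\sqrt v\,(a+2\sigma)$. Using also $\frac23S\le0.12$ and Jensen's inequality, we get
$$
n\,\mathbb E\big[S^2(1-z^2)-2\log\ell\big]\ge\tfrac7{17}nS^4(1-v)^2-0.12\,S^2\sqrt v\,(a+2\sigma). \tag{5.5}
$$

*Step 4: conclusion.* The second term of (5.2) equals $2S^2\,\mathbb E[zh_e]$. Also
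$$\tfrac1{30}\sigma^2-0.24\,S^2\sqrt v\,\sigma\ge-0.432\,S^4v\ge-0.05\,nS^4v.$$
Combining these with (5.4) and (5.5),
$$
\mathcal F(x,\mu)\ge\frac{0.31}na^2+2S^2\,\mathbb E[zh_e]-0.12\,S^2\sqrt v\,a+nS^4\Big(\frac7{17}(1-v)^2-0.05\,v\Big).
$$

Suppose first that $\mathbb E[zh_e]\le0$. By (5.1), $\mathbb E[zh_e]\ge(n+1)v-1$, so $v\le\frac1{11}$. Use $\mathbb E[zh_e]\ge-\sqrt v\,a$ and minimize over $a$. Since $1.06^2/0.31<3.63$,
$$
\mathcal F(x,\mu)\ge nS^4\Big(\frac7{17}\cdot\frac{100}{121}-\frac{3.68}{11}\Big)\ge0.005\,nS^4 .
$$

Suppose next that $\mathbb E[zh_e]>0$. The gap gives $0.7nv\le1-v$, so $v\le\frac18$. Drop the positive term and minimize over $a$. Since $0.06^2/0.31<0.02$,
$$
\mathcal F(x,\mu)\ge nS^4\Big(\frac7{17}\cdot\frac{49}{64}-\frac{0.07}8\Big)\ge0.3\,nS^4 .
$$

In both cases $\mathcal F\ge0$, and equality forces $t=0$. When $t=0$, inequality (4.7) gives $\mathcal F\ge\frac3{8n}I+\frac1{30}\operatorname{Var}\Pi$. So in the case of equality $f$ and $\Pi$ are constant, and $\Sigma$ is a great sphere. ∎

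### 5.3. Reduction to nearly balanced measures

**Lemma 5.2.** *Let $\varepsilon\ge0$. Suppose that*

1. *$\mu$ minimizes $\mathcal F(x,\cdot)$;*
2. *$\mathcal F(x,\mu)\le-\varepsilon$;*
3. *$|\mathbb E[z|h|^2]|\le n\varepsilon/2$ for every unit vector $e$.*

*Then $\mu$ has gap at least $n$, and $|\bar x|\le\frac7{45}$.*

*Proof.* If $\mathbb E\varphi=0$, the second derivative of $\mathcal F$ along $(1+s\varphi)\mu$ at $s=0$ is $\frac2n\mathbb E|\nabla\varphi|^2-2\mathbb E\varphi^2$. This is nonnegative by condition 1, which gives the gap.

Write $\bar x=\zeta e$ with $\zeta\ge0$, and put $R=\frac{2n(n-1)}{(n-2)(2n-1)}$. By (4.6) and condition 2,
$$
\frac{n-2}{2n(n-1)}\big(I-Rn^2\zeta^2\big)\le\mathcal F\le-\varepsilon .
$$
With condition 3, this gives
$$\mathbb E[(1+z)|h|^2]\le I+\frac{n\varepsilon}2\le Rn^2\zeta^2.$$
By (5.1) and the Cauchy–Schwarz inequality,
$$
n^2\zeta^2=(\mathbb Eh_e)^2\le\mathbb E[(1+z)|h|^2]\;\mathbb E[1-z]\le Rn^2\zeta^2(1-\zeta).
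$$
Hence $\zeta\le1-\frac1R=\frac{3n-2}{2n(n-1)}\le\frac7{45}$. ∎

We use Rothaus's theorem [R]. On a closed connected Riemannian manifold, for a smooth potential $Q$ and $c>0$, the functional $\int(|\nabla v|^2+Qv^2-c\,v^2\log v^2)$ attains its infimum over $\{\int v^2=1\}$ at a smooth positive function. Taking $f=v^2$ shows that $\mathcal F(x,\cdot)$ has a minimizer for every immersion $x$.

*Proof of Theorem B.* Suppose that $\mathcal F(x_0,\mu_0)=-\varepsilon<0$.

For a Möbius transformation $\gamma$, let $\|\gamma\|$ be the supremum norm of the logarithm of its conformal factor. This quantity is subadditive under composition and has compact sublevel sets. Every $\gamma$ is some $\gamma_{t,e}$ followed by an isometry, and then $\|\gamma\|=|t|$. Consider the functional
$$
(\gamma,\mu)\longmapsto\mathcal F(\gamma\circ x_0,\mu)+\varepsilon\|\gamma\| .
$$

By (3.2) it is bounded below. Along a minimizing sequence $(\gamma_i,\mu_i)$, both $\|\gamma_i\|$ and $I(\gamma_i\circ x_0,\mu_i)$ are bounded. Pass to a subsequence with $\gamma_i\to\gamma$. By (5.2),
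$$\mathcal F(\gamma\circ x_0,\mu_i)-\mathcal F(\gamma_i\circ x_0,\mu_i)\to0.$$
So the infimum is attained at $(\gamma,\mu)$, where $\mu$ is a Rothaus minimizer for $x=\gamma\circ x_0$.

Comparison with $(\mathrm{id},\mu_0)$ gives $\mathcal F(x,\mu)\le-\varepsilon$. Comparison with $(\gamma_{t,e}\circ\gamma,\mu)$ gives
$$\mathcal F(\gamma_{t,e}\circ x,\mu)\ge\mathcal F(x,\mu)-\varepsilon|t|.$$
By (5.3), this implies $|\mathbb E[z|h|^2]|\le n\varepsilon/2$. Lemma 5.2 and Proposition 5.1 now give $\mathcal F(x,\mu)\ge0$, a contradiction. Hence $\mathcal F\ge0$ always, which is the inequality $\mathcal E\le\frac1{2n}I$.

Finally, suppose $\mathcal F(x,\mu)=0$. Then $(x,\mu)$ minimizes $\mathcal F$ among all pairs. By (5.3), Lemma 5.2 applies with $\varepsilon=0$, and Proposition 5.1 gives the equality statement. ∎

Taking $H=0$ and using homogeneity in $f$ gives Theorem A for $n\ge10$.

## References

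[Be] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993), 213–242.

[BV] M.-F. Bidaut-Véron and L. Véron, *Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations*, Invent. Math. 106 (1991), 489–539.

[Br1] S. Brendle, *The isoperimetric inequality for a minimal submanifold in Euclidean space*, J. Amer. Math. Soc. 34 (2021), 595–603.

[Br2] S. Brendle, *The logarithmic Sobolev inequality for a submanifold in Euclidean space*, Comm. Pure Appl. Math. 75 (2022), 449–454.

[CM] J. S. Case and D. Mengesha, *The sharp $L^2$-Michael–Simon inequality*, arXiv:2610.12309.

[CLY] S.-Y. Cheng, P. Li and S.-T. Yau, *Heat equations on minimal submanifolds and their applications*, Amer. J. Math. 106 (1984), 1033–1065.

[FIL] M. Fathi, E. Indrei and M. Ledoux, *Quantitative logarithmic Sobolev inequalities and stability estimates*, Discrete Contin. Dyn. Syst. 36 (2016), 6835–6853.

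[FL] R. L. Frank and E. H. Lieb, *A new, rearrangement-free proof of the sharp Hardy–Littlewood–Sobolev inequality*, Oper. Theory Adv. Appl. 219 (2012), 55–67.

[GSV] D. Guo, S. Shamai and S. Verdú, *Mutual information and minimum mean-square error in Gaussian channels*, IEEE Trans. Inform. Theory 51 (2005), 1261–1282.

[HX] Han and Xu, *Optimal transport and the ABP method in higher codimension*, arXiv:2608.27248.

[He] J. Hersch, *Quatre propriétés isopérimétriques de membranes sphériques homogènes*, C. R. Acad. Sci. Paris Sér. A 270 (1970), 1645–1648.

[KO] B. Klartag and O. Ordentlich, *The strong data processing inequality under the heat flow*, preprint (2024).

[LY] P. Li and S.-T. Yau, *A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces*, Invent. Math. 69 (1982), 269–291.

[MW] C. E. Mueller and F. B. Weissler, *Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere*, J. Funct. Anal. 48 (1982), 252–283.

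[P1] D. Pham, *Some geometric inequalities by the ABP method*, Int. Math. Res. Not. (2024), no. 6, 4656–4688; arXiv:2305.05819.

[P2] D. Pham, *A logarithmic Sobolev inequality for closed submanifolds with constant length of mean curvature vector*, arXiv:2408.09704.

[R] O. S. Rothaus, *Logarithmic Sobolev inequalities and the spectrum of Schrödinger operators*, J. Funct. Anal. 42 (1981), 110–120.

[W] X.-J. Wang, *On the design of a reflector antenna II*, Calc. Var. Partial Differential Equations 20 (2004), 329–341.

[XZ] Z.-F. Xu and Z.-N. Zhu, *Sharp Sobolev inequalities on minimal immersions via optimal transport*, arXiv:2610.13052.
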